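\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\ep{\varepsilon}

\begin{document}
\title[Conormal problems over rough walls]{Optimal scales in Lipschitz estimates for conormal derivative problems over arbitrarily rough walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest scale at which bounded solutions of the conormal derivative problem satisfy a uniform Lipschitz estimate, when the boundary lies in a layer of thickness $\ep$ and is otherwise arbitrary. For the Dirichlet problem this scale is known to be $\ep$. We show that for the conormal problem it is $\ep\log(1/\ep)$ in dimension two, $(\ep/\log(1/\ep))^{1/2}$ in dimension three, and $\ep^{1/2}$ in higher dimensions. We obtain optimal bounds for the oscillation and the energy at every scale above $\ep$, and we recover the scale $\ep$ under a local Poincar\'e inequality. Measurable periodic coefficients are allowed.
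\end{abstract}

\maketitle

\section{Introduction}

We consider large-scale boundary regularity for the conormal derivative problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
\operatorname{div}(ADu)&=0 &&\text{in }\Omega\cap B_1,\\
ADu\cdot n&=0 &&\text{on }\partial\Omega\cap B_1,
\end{aligned}
\right.
\end{equation}
where $u$ is real valued, $d\ge2$, and $\Omega$ is any open subset of $\bR^d$ such that
\begin{equation}\label{wall}
\{x_d>0\}\subset\Omega\subset\{x_d>-\ep\}.
\end{equation}
We call $W=\Omega\cap\{x_d<0\}$ the wall. It may contain cusps, cracks, cavities and long channels, and no Poincar\'e inequality is assumed in it. The matrix $A$ is symmetric, measurable and uniformly elliptic. We ask only that the Lipschitz estimate hold above the scale $\ep$ when the wall is empty; see Assumption \ref{L}. The question is down to which scale this estimate survives, uniformly over all walls.

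For smooth boundaries and periodic coefficients, uniform Lipschitz estimates go back to Avellaneda--Lin \cite{AL} in the Dirichlet case and to Kenig--Lin--Shen \cite{KLS} in the conormal case. See also Armstrong--Shen \cite{AS}, and Shen \cite{S1,S2} for measurable coefficients. Rough walls without any periodicity were first treated by Kenig--Prange \cite{KP1,KP2}, who considered the Dirichlet problem above graphs $x_d=\ep\psi(x'/\ep)$. Zhuge \cite{Z} then removed all assumptions on the small-scale geometry. His theorem shows in particular that, under \eqref{wall}, solutions with zero Dirichlet data and periodic coefficients $A(x/\ep)$ satisfy
\begin{equation}\label{lip}
\fint_{\Omega\cap B_r}|Du|^2\,dx\le N\fint_{\Omega\cap B_1}|Du|^2\,dx,\qquad \ep\le r\le1.
\end{equation}
For the Navier--Stokes equations with the no-slip condition over John walls, we refer to Higaki--Prange--Zhuge \cite{HPZ}.

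Less is available for the conormal condition. The $L_q$ theory on Reifenberg flat domains \cite{BW,DK,CDK} requires flatness at all small scales and does not reach $q=\infty$. We are not aware of a conormal counterpart of \cite{KP2,Z}. The Dirichlet proofs extend the solution by zero, which has no analogue here. Moreover, thin passages with insulating sides are known to create nonlocal effective conditions; see Exner--Khrabustovskyi \cite{EK}.

In this paper, we settle the question for scalar equations. The estimate \eqref{lip} is false for \eqref{eq}: at every scale $r$, there is a wall for which a fixed fraction of the total energy lies in $B_r$. For bounded solutions, however, a Lipschitz estimate holds for every wall above an intermediate scale, and we identify this scale exactly. There are in fact two scales, one for the oscillation of $u$ in $\{x_d>0\}$ and one for the energy, wall included:
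$$
\begin{array}{l|ccc}
 & d=2 & d=3 & d\ge4\\ \hline
\text{oscillation} & \ep\log(1/\ep) & (\ep/\log(1/\ep))^{1/2} & \ep^{1/2}\\
\text{energy} & \ep^{1/2} & (\ep/\log(1/\ep))^{1/3} & \ep^{1/3}
\end{array}
$$
See Theorems \ref{T1} and \ref{T2}. In particular, the scale $\ep$ is not attained in any dimension. It is attained if the wall supports a Poincar\'e inequality at the single scale $\ep$ (Theorem \ref{T3}).

The reason for these exponents is that the wall can act as a $(d-1)$-dimensional conductor with conductance $\ep$. It can collect flux far away and release it in $B_r$, in an amount limited by a capacity in $\bR^{d-1}$. Such capacities also appear in the thin-film sieve problem \cite{ABZ}. When $d\ge4$, the sharp bound follows from a Caccioppoli inequality and a duality estimate. When $d=2,3$, it depends on how far the flux has travelled. We then split the solution in the wall into pieces that originate at different distances, and estimate each piece as a solution with measure data. The size of these pieces is controlled by the modulus of continuity that we are trying to bound, and we close the argument by an absorption.

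We use three known devices. Approximation at every scale by solutions of a better problem is the scheme of \cite{ASm,AS,Z}. The conormal problem is transferred to a half ball by reflecting test functions, as in \cite{DK,CDK}. The truncation estimates in Lemma \ref{tail} are of the type used in \cite{BG}.

Section \ref{S2} contains the assumptions and the theorems. In Section \ref{S3} we compare solutions with those of the flat problem, and in Section \ref{S4} we estimate the flux carried by the wall. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S5}. The examples for Theorem \ref{T2} are given in Section \ref{S6}.

\section{Main results}\label{S2}

We write $x=(x',x_d)$, $\bR^d_+=\{x_d>0\}$, $\Pi=\{x_d=0\}$, and
$$
\Omega_r(y)=\Omega\cap B_r(y),\qquad B_r^+(y)=\bR^d_+\cap B_r(y).
$$
The center is omitted when $y=0$. The mean of $v$ over a set $G$ is $(v)_G$. Throughout, $0<\ep\le1$, the open set $\Omega$ satisfies \eqref{wall}, and $A$ is symmetric and measurable, with
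$$
\delta|\xi|^2\le A(x)\xi\cdot\xi\le\delta^{-1}|\xi|^2 .
$$
A \emph{solution in $\Omega_r(y)$} is a function $u\in W^1_2(\Omega_r(y))$ such that
$$
\int_{\Omega_r(y)}ADu\cdot D\phi\,dx=0
$$
for all $\phi\in W^1_2(\Omega_r(y))$ that vanish near $\partial B_r(y)$. When $\Omega$ is replaced by $\bR^d_+$, we speak of a \emph{flat solution in $B_r^+(y)$}.

\begin{assumption}\label{L}
There is $N_0\ge1$ with the following property. If $y\in\Pi$, $\ep\le t\le s$, $B_s(y)\subset B_1$, and $w$ is a flat solution in $B_s^+(y)$, then
$$
\fint_{B_t^+(y)}|Dw|^2\,dx\le N_0\fint_{B_s^+(y)}|Dw|^2\,dx.
$$
\end{assumption}

\begin{remark}
Assumption \ref{L} holds if $A$ is H\"older continuous in $\overline{\bR^d_+}$. By \cite[Theorem 5.4.1]{S2}, it also holds if $A(x)=A_0(x/\ep)$ in $\bR^d_+$ with $A_0$ periodic and merely measurable. Both facts remain true above a $C^{1,\alpha}$ graph $x_d=\psi(x')$. Hence, after the change of variables $x_d\mapsto x_d-\psi(x')$, our results apply to every open set between $\{x_d>\psi(x')\}$ and $\{x_d>\psi(x')-\ep\}$.
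\end{remark}

For $y\in\Pi$, we measure the Lipschitz regularity of $v$ at scale $r$ by the seminorm
$$
\Phi(v;y,r)=\frac1r\left(\fint_{B_r^+(y)}\big|v-(v)_{B_r^+(y)}\big|^2\,dx\right)^{1/2},\qquad \Phi(v,r)=\Phi(v;0,r).
$$
For $0<r\le1$, we set
$$
\kappa(r)=\begin{cases}1,&d=2,\\ 1/\log(e/r),&d=3,\\ r^{d-3},&d\ge4,\end{cases}
\qquad
\beta(r)=\begin{cases}\ep r^{-1}\log(e/r),&d=2,\\ \ep r^{1-d}\kappa(r),&d\ge3.\end{cases}
$$
Up to constants, $\kappa(r)$ is the capacity of a ball of radius $r\le1/2$ relative to the unit ball of $\bR^{d-1}$.

\begin{theorem}\label{T1}
Let Assumption \ref{L} hold, and let $u$ be a solution in $\Omega_1$ with $|u|\le1$. Then for $\ep\le r\le1/2$,
\begin{align}
\Phi(u,r)&\le N\big(1+\beta(r)\big),\label{m1}\\
\int_{\Omega_r}|Du|^2\,dx&\le N\big(r^d+\ep\kappa(r)\big),\label{m2}
\end{align}
where $N=N(d,\delta,N_0)$.
\end{theorem}

The scales listed in the introduction are the solutions of $\beta(r)=1$ and $r^d=\ep\kappa(r)$, up to constants. For harmonic $u$, the estimate \eqref{m1} and interior regularity give $|Du(x)|\le N(1+\beta(x_d))$ for $x\in B_{1/8}$ with $x_d\ge\ep$.

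\begin{theorem}\label{T2}
Let $A$ be the identity matrix and $0<\ep\le r\le1/2$. For each of the inequalities
\begin{gather*}
\Phi(u,r)\ge c\big(1+\beta(r)\big),\qquad \int_{\Omega_r}|Du|^2\,dx\ge c\big(r^d+\ep\kappa(r)\big),\\
\int_{\Omega_r}|Du|^2\,dx\ge c\int_{\Omega_1}|Du|^2\,dx>0,
\end{gather*}
there exist an open set $\Omega$ satisfying \eqref{wall} and a solution $u$ in $\Omega_1$ with $|u|\le1$ for which it holds. Here $c=c(d)>0$.
\end{theorem}

The following condition rules out these examples.

\begin{assumption}\label{P}
There is $L\ge4$ such that, for all $y\in\Pi$ and $v\in W^1_2(\Omega_{L\ep}(y))$,
$$
\int_{\Omega_{2\ep}(y)}\big|v-(v)_{B_{2\ep}^+(y)}\big|^2\,dx\le L^2\ep^2\int_{\Omega_{L\ep}(y)}|Dv|^2\,dx.
$$
\end{assumption}

It is satisfied for some $L$ if each $\Omega_{2\ep}(y)$ lies in a John subdomain of $\Omega$ with diameter $O(\ep)$ and uniform John constant. This covers the Lipschitz walls of \cite{KP2} and the John walls of \cite{HPZ}.

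\begin{theorem}\label{T3}
Under Assumptions \ref{L} and \ref{P}, every solution in $\Omega_1$ satisfies \eqref{lip} with $N=N(d,\delta,N_0,L)$.
\end{theorem}

\section{Auxiliary results}\label{S3}

In Sections \ref{S3}--\ref{S5}, Assumption \ref{L} is in force and, unless stated otherwise, $N$ depends only on $d$, $\delta$ and $N_0$.

\subsection{The flat problem}

By Assumption \ref{L} and the Poincar\'e and Caccioppoli inequalities, a flat solution $w$ in $B_s^+(y)\subset B_1$ satisfies
\begin{equation}\label{flat}
\Phi(w;y,t)\le N\Phi(w;y,s),\qquad\ep\le t\le s.
\end{equation}
We denote the distance from $v$ to the flat solutions by
$$
e(v;y,s)=\frac1s\inf_w\left(\fint_{B_s^+(y)}|v-w|^2\,dx\right)^{1/2},\qquad e(v,s)=e(v;0,s),
$$
where $w$ runs over the flat solutions in $B_s^+(y)$.

\begin{lemma}\label{tele}
Let $y\in\Pi$, $\ep\le r\le R$, $B_R(y)\subset B_1$, and $v\in L_2(B_R^+(y))$. Then
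$$
\Phi(v;y,r)\le N\Phi(v;y,R)+N\sum_{j\ge0,\ 2^jr\le R}e(v;y,2^jr).
$$
\end{lemma}

\begin{proof}
Let $s_j=2^jr$ for $0\le j\le J$, where $R/2<s_J\le R$. Choose flat solutions $w_j$ in $B_{s_j}^+(y)$ whose distances $e_j$ from $v$ are arbitrarily close to $e(v;y,s_j)$. By \eqref{flat},
\begin{gather*}
\Phi(w_j-w_{j+1};y,r)\le N\Phi(w_j-w_{j+1};y,s_j)\le N(e_j+e_{j+1}),\\
\Phi(w_J;y,r)\le N\Phi(w_J;y,s_J)\le Ne_J+N\Phi(v;y,R).
\end{gather*}
Since $v=(v-w_0)+\sum_{j<J}(w_j-w_{j+1})+w_J$ in $B_r^+(y)$, the lemma follows.
\end{proof}

Let $V_s$ be the space of functions in $W^1_2(B_{4s}^+)$ that vanish on the spherical part of the boundary. The next lemma gives the exact rate at which a dual solution can charge a thin layer.

\begin{lemma}\label{dual}
Let $4\ep\le s\le1/4$ and $f\in L_2(B_{4s}^+)$ with $\|f\|_{L_2}=1$. Let $\phi\in V_s$ satisfy
$$
\int_{B_{4s}^+}AD\phi\cdot D\zeta\,dx=\int_{B_{4s}^+}f\zeta\,dx\quad\text{for all }\zeta\in V_s.
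$$
Then, with $S=B_{2s}\cap\{0<x_d<\ep\}$,
\begin{equation}\label{layer}
\|D\phi\|_{L_2(S)}+s^{-1}\|\phi\|_{L_2(S)}\le N(\ep s)^{1/2}.
\end{equation}
If $d\le3$, we also have $\|\phi\|_{L_\infty(B_{2s}^+)}\le Ns^{2-d/2}$.
\end{lemma}

\begin{proof}
The energy estimate gives $\|D\phi\|_{L_2}+s^{-1}\|\phi\|_{L_2}\le Ns$. The bound for $\|\phi\|_{L_2(S)}$ follows from the trace inequality on horizontal planes. For $d\le3$, the $L_\infty$ bound is the local boundedness estimate \cite[Theorem 8.17]{GT}, applied after an even reflection.

For $y\in\Pi\cap B_{2s}$ and $t\le s$, put $F_t(y)=(f^2)^{1/2}_{B_t^+(y)}$. Subtracting from $\phi$ the solution in $B_t^+(y)$ with source $f$ that vanishes on the spherical boundary, we get $e(\phi;y,t)\le NtF_t(y)$. Thus, by Caccioppoli's inequality and Lemma \ref{tele},
$$
(|D\phi|^2)^{1/2}_{B_{2\ep}^+(y)}\le N\Phi(\phi;y,4\ep)+N\ep F_{4\ep}(y)\le Ns^{1-d/2}+N\sum_ttF_t(y),
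$$
where the sum is over $t=2^j\ep\in[4\ep,s]$. Fubini's theorem gives $\|F_t\|_{L_2(\Pi\cap B_{2s})}\le Nt^{-1/2}$. Hence the right-hand side has norm at most $Ns^{1/2}$ in $L_2(\Pi\cap B_{2s})$. Again by Fubini's theorem,
$$
\int_S|D\phi|^2\,dx\le N\ep\int_{\Pi\cap B_{2s}}(|D\phi|^2)_{B_{2\ep}^+(y)}\,dy'\le N\ep s.\qedhere
$$
\end{proof}

\subsection{Approximation by flat solutions}

\begin{lemma}\label{approx}
Let $4\ep\le s\le1/4$ and $v\in W^1_2(\Omega_{4s})$. Assume either that $v$ is a solution in $\Omega_{4s}$, in which case we put $I=0$, or that $d\le3$ and
\begin{equation}\label{meas}
\left|\int_{\Omega_{4s}}ADv\cdot D\psi\,dx\right|\le I\|\psi\|_{L_\infty}
\end{equation}
for all bounded $\psi\in W^1_2(\Omega_{4s})$ that vanish near $\partial B_{4s}$. Then
\begin{equation}\label{a1}
e(v,s)\le N(\ep/s)^{1/2}s^{-d/2}\|Dv\|_{L_2(\Omega_{2s})}+NIs^{1-d}.
\end{equation}
If in addition $|v|\le k$ in $\Omega_{4s}$, then
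\begin{align}
\int_{\Omega_{2s}}|Dv|^2\,dx&\le N\big(s^d\Phi(v,4s)^2+\ep s^{d-3}k^2+Ik\big),\label{a2}\\
e(v,s)&\le N\big((\ep/s)^{1/2}\Phi(v,4s)+\ep s^{-2}k+Is^{1-d}\big).\label{a3}
\end{align}
\end{lemma}

\begin{proof}
Take a radial $\chi\in C_0^\infty(B_{2s})$ with $\chi=1$ in $B_s$, $0\le\chi\le1$ and $|D\chi|\le N/s$. Define $z\in V_s$ by
$$
\int_{B_{4s}^+}ADz\cdot D\zeta\,dx=\int_{B_{4s}^+}ADv\cdot D(\chi\zeta)\,dx\quad\text{for all }\zeta\in V_s.
$$
Then $v-z$ is a flat solution in $B_s^+$. Let $f$ and $\phi$ be as in Lemma \ref{dual}, and let $\psi$ be the even extension of $\chi\phi$ across $\Pi$. Since $\psi\in W^1_2(\bR^d)$, it is a test function in $\Omega_{4s}$ whatever the wall is. We have
$$
\int_{B_{4s}^+}fz\,dx=\int_{\Omega_{4s}}ADv\cdot D\psi\,dx-\int_{W\cap B_{2s}}ADv\cdot D\psi\,dx.
$$
The reflection of $W\cap B_{2s}$ is contained in $S$. Thus Lemma \ref{dual} and duality give
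$$
\|z\|_{L_2(B_{4s}^+)}\le NIs^{2-d/2}+N(\ep s)^{1/2}\|Dv\|_{L_2(\Omega_{2s})},
$$
which proves \eqref{a1}.

For \eqref{a2}, we test with $\eta^2(v-(v)_{B_{4s}^+})$, where $\eta$ is a cutoff function between $B_{2s}$ and $B_{4s}$. In the wall we use $|v-(v)_{B_{4s}^+}|\le2k$ and $|W\cap B_{4s}|\le N\ep s^{d-1}$. Finally, \eqref{a3} follows from \eqref{a1}, \eqref{a2}, and the identity
$$
(\ep/s)^{1/2}s^{-d/2}(Ik)^{1/2}=(\ep s^{-2}k)^{1/2}(Is^{1-d})^{1/2}.\qedhere
$$
\end{proof}

We will use the following discrete Gronwall inequality, proved by downward induction. For finite nonnegative sequences,
\begin{equation}\label{gron}
a_j\le a+\sum_{i>j}c_ia_i\ \text{ for all }j\ge0\quad\Longrightarrow\quad a_0\le a\prod_i(1+c_i).
\end{equation}

\begin{lemma}\label{iter}
Let $4\ep\le r\le1/4$ and $|u|\le1$ in $B_1^+$. Suppose that, for some $b\ge0$,
\begin{equation}\label{hyp}
e(u,s)\le N_1(\ep/s)^{1/2}\Phi(u,4s)+b(s),\qquad r\le s\le1/4.
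\end{equation}
Then
$$
\Phi(u,r)\le M_0\bigg(1+\sum_{j\ge0,\ 2^jr\le1/4}b(2^jr)\bigg),
$$
where $M_0=M_0(d,\delta,N_0,N_1)\ge4$.
\end{lemma}

\begin{proof}
Let $a_j=\Phi(u,2^jr)$ for $2^jr\le1$. We have $\Phi(u,t)\le4$ for $t\ge1/4$. Hence Lemma \ref{tele} with $R=1/4$ yields the hypothesis of \eqref{gron} with $a=N(1+\sum_jb(2^jr))$ and $c_i=NN_12^{-i/2}$.
\end{proof}

\section{Flux estimates in the wall}\label{S4}

In this section $d\in\{2,3\}$. We fix $K\ge8$ and put $H=K\ep$. It is important that the constants $N$ do not depend on $K$. Set
$$
\cD=\Omega_{3/4}\cap\{x_d<H\},\qquad\cV=\{\phi\in W^1_2(\Omega_1):\phi=0\text{ a.e. outside }\cD\}.
$$
We call $w\in W^1_2(\Omega_1)$ \emph{$\cD$-harmonic} if $\int ADw\cdot D\phi\,dx=0$ for all $\phi\in\cV$. A solution in $\Omega_1$ is $\cD$-harmonic.

If $g\in W^1_2(\Omega_1)$ and $m_1\le g\le m_2$, then there is a $\cD$-harmonic $w\in g+\cV$ with $m_1\le w\le m_2$. We call it a \emph{replacement} of $g$. To find it, minimize $\int ADw\cdot Dw\,dx$ over $g+\cV$. Truncation at $m_1$ and $m_2$ preserves this class and does not increase the energy, so there is a minimizing sequence bounded in $W^1_2(\Omega_1)$. No Poincar\'e inequality is needed.

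For $H\le s$ and $8s\le T\le3/4$, define
$$
X(s,T)=\begin{cases}H/T,&d=2,\\ H/\log(T/(4s)),&d=3.\end{cases}
$$

\begin{lemma}\label{tail}
Let $H\le s$, $8s\le T\le3/4$, and $X=X(s,T)$. Suppose that $P$ is $\cD$-harmonic, $0\le P\le m$, and $P=0$ in $B_T\cap\{x_d\ge H\}$. Then
$$
\int_{\Omega_{4s}}|DP|^2\,dx\le Nm^2X,\qquad\|P\|_{L_2(B_{4s}^+)}\le NmXs^{2-d/2},
$$
and $P$ satisfies \eqref{meas} with $I=NmX$.
\end{lemma}

\begin{proof}
Let $\eta$ be radial, with $\eta=1$ in $B_{4s}$ and $\eta=0$ outside $B_T$. If $d=2$, we let it decrease linearly for $T/2<|x|<T$. If $d=3$, we let it be affine in $\log|x|$ for $4s<|x|<T$. A sphere of radius $\rho\ge4s$ meets $\{|x_d|<H\}$ in a set of area at most $NH\rho^{d-2}$, so
$$
\int_\cD|D\eta|^2\,dx\le NX.
$$
Testing with $\eta^2P\in\cV$ gives $\int\eta^2|DP|^2\,dx\le Nm^2X$, and the first estimate follows. Next, let $P_\lambda=\min\{P,\lambda\}$ for $\lambda>0$. Testing with $\eta^2P_\lambda$, we obtain
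\begin{equation}\label{trunc}
\int_{\Omega_{4s}}|DP_\lambda|^2\,dx\le N\lambda\|\eta DP\|_{L_2}\|D\eta\|_{L_2(\cD)}\le N\lambda mX.
\end{equation}
Since $H\le s$, the function $P_\lambda$ vanishes on a fixed fraction of $B_{4s}^+$. The Sobolev inequality with exponent $6$ and \eqref{trunc} imply
$$
|\{x\in B_{4s}^+:P>\lambda\}|\le Ns^d\big(mXs^{2-d}/\lambda\big)^3.
$$
Integrating in $\lambda$ gives the $L_2$ estimate.

Finally, for $\psi$ as in \eqref{meas} we have $\psi P_\lambda\in\cV$. Therefore, by \eqref{trunc},
$$
\left|\int\frac{P_\lambda}\lambda ADP\cdot D\psi\,dx\right|=\frac1\lambda\left|\int\psi\,ADP_\lambda\cdot DP_\lambda\,dx\right|\le NmX\|\psi\|_{L_\infty}.
$$
We let $\lambda\to0$ and use that $DP=0$ a.e. on $\{P=0\}$.
\end{proof}

A solution $u$ in $\Omega_1$ is continuous in $B_1^+$. For $H<t\le1$, we denote
$$
\omega(t)=\operatorname*{osc}_{B_t\cap\{x_d\ge H\}}u.
$$
The values of $u$ in the wall need not be close to these values, even in a small ball. The following proposition separates the part of $u$ that is close to them from the parts that come from far away.

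\begin{proposition}\label{prop}
Let $u$ be a solution in $\Omega_1$ with $|u|\le1$. Let $H\le s$ and $8s\le T_0<\dots<T_J\le3/4$. Put $k_j=\omega(T_j)$, $k_{J+1}=2$, $X_j=X(s,T_j)$, and
$$
I=\sum_{j=0}^Jk_{j+1}X_j,\qquad Y=\sum_{j=0}^Jk_{j+1}X_j^{1/2}.
$$
Then
\begin{align}
e(u,s)&\le N\big((\ep/s)^{1/2}\Phi(u,4s)+\ep s^{-2}k_0+Is^{1-d}\big),\label{p1}\\
\int_{\Omega_{2s}}|Du|^2\,dx&\le N\big(s^d\Phi(u,4s)^2+\ep s^{d-3}k_0^2+Ik_0+I^2s^{2-d}+Y^2\big).\label{p2}
\end{align}
\end{proposition}

\begin{proof}
Let $\tilde u=u-u(0,\dots,0,H)$, so that $|\tilde u|\le2$. We write
$$
\tilde u=g+\sum_{j=0}^J(g_j^+-g_j^-),
$$
where
$$
g=\max\{-k_0,\min\{\tilde u,k_0\}\},\qquad g_j^\pm=\min\{(\pm\tilde u-k_j)_+,\,k_{j+1}-k_j\}.
$$
By the definition of $k_j$, the functions $g_j^\pm$ vanish in $B_{T_j}\cap\{x_d\ge H\}$. Let $v$ and $P_j^\pm$ be replacements of $g$ and $g_j^\pm$, and set $P=\sum_j(P_j^+-P_j^-)$. Then $|v|\le k_0$, and Lemma \ref{tail} applies to $P_j^\pm$ with $m=k_{j+1}$ and $T=T_j$. It follows that
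\begin{equation}\label{Pb}
\|DP\|_{L_2(\Omega_{4s})}\le NY,\qquad\|P\|_{L_2(B_{4s}^+)}\le NIs^{2-d/2},
\end{equation}
and that $P$ satisfies \eqref{meas} with $NI$ in place of $I$.

The function $\tilde u-v-P$ is $\cD$-harmonic and belongs to $\cV$, so its gradient vanishes. Hence $Du=Dv+DP$ in $\Omega_1$, and $\tilde u=v+P$ in the connected set $B_1^+$. Since $u$ is a solution, $v$ also satisfies \eqref{meas} with $NI$ in place of $I$. By \eqref{Pb},
$$
e(u,s)\le e(v,s)+NIs^{1-d},\qquad\Phi(v,4s)\le\Phi(u,4s)+NIs^{1-d}.
$$
We now apply \eqref{a3} and \eqref{a2} to $v$ with $k=k_0$. Together with \eqref{Pb}, they give \eqref{p1} and \eqref{p2}.
\end{proof}

\section{Lipschitz estimates}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N_1$ be the larger of the constants in \eqref{a3} and \eqref{p1}, and let $M_0$ be the corresponding constant of Lemma \ref{iter}. Neither depends on $K$. In every dimension, \eqref{a3} with $v=u$, $k=1$ and $I=0$ shows that
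\begin{equation}\label{crude}
\eqref{hyp}\text{ holds with }b(s)=N\ep s^{-2}\quad\text{for }4\ep\le s\le1/4.
\end{equation}
We also note that
\begin{equation}\label{sum}
\sum_{j\ge0,\ 2^jr\le1}\beta(2^jr)\le N\beta(r).
\end{equation}
It suffices to prove \eqref{m1} and \eqref{m2} for $N\ep\le r\le1/N$. Indeed, for $r$ comparable to $\ep$ we pass to a larger ball. For $r$ comparable to $1$ we use $|u|\le1$ and Caccioppoli's inequality.

\emph{Case 1}. $d\ge4$. Here $\beta(s)=\ep s^{-2}$, so \eqref{m1} follows from \eqref{crude}, \eqref{sum} and Lemma \ref{iter}. Then \eqref{m2} follows from \eqref{a2}, because $s^d\beta(s)^2\le\ep s^{d-3}$ for $s\ge\ep$.

\emph{Case 2}. $d\in\{2,3\}$. Let $K\ge8$ be a constant to be chosen below, and fix $\ep_0>0$. Let $\Lambda$ be the least nonnegative number such that
\begin{equation}\label{best}
\Phi(u,r)\le M_0+\Lambda\beta(r),\qquad K\ep\le r\le1,
\end{equation}
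for all $\ep\in[\ep_0,1]$ and all $\Omega$, $A$, $u$ as in the theorem, with the given $\delta$ and $N_0$. It is finite, since $\Phi(u,r)\le1/\ep_0$ and $\beta(r)\ge\ep_0$. We will bound $\Lambda$ independently of $\ep_0$. Fix one such $\ep$, $\Omega$, $A$, $u$, and put $H=K\ep$ and $s_0=\min\{1/64,1/(2K)\}$.

\emph{Step 1. The modulus $\omega$.} Assume $H\le s_0$. For $y\in\Pi\cap B_{3/4}$, the function $u(y+\cdot/4)$ satisfies the hypotheses of the theorem with $4\ep$ in place of $\ep$. Thus \eqref{best} gives
$$
\Phi(u;y,\rho)\le N\big(1+\Lambda\beta(\rho)\big),\qquad H\le\rho\le1/4.
$$
Let $H<t\le1/32$, $x\in B_t$ with $x_d\ge H$, and $y=(x',0)$. By interior local boundedness,
$$
\big|u(x)-(u)_{B_{2x_d}^+(y)}\big|\le Nx_d\,\Phi(u;y,2x_d).
$$
We compare the means of $u$ over $B_\rho^+(y)$ for $\rho=2^jx_d$, $j\ge1$, until $\rho\in[2t,4t)$. The last half ball contains $B_t^+$. Therefore
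$$
\big|u(x)-(u)_{B_t^+}\big|\le N\sum_\rho\rho\,\Phi(u;y,\rho)\le Nt+N\Lambda\int_H^{4t}\beta(\rho)\,d\rho.
$$
For $t>1/32$ we simply use $\omega(t)\le2$. We conclude that for all $H<t\le1$,
\begin{equation}\label{om}
\omega(t)\le Nt+N\Lambda\begin{cases}\ep\log(e/H)\log(4t/H),&d=2,\\ K^{-1}\kappa(H),&d=3.\end{cases}
\end{equation}

\emph{Step 2. The error at one scale.} We claim that for $H\le s\le1/4$, \eqref{hyp} holds with
\begin{equation}\label{b}
b(s)=\big(N_K+NK^{-1/2}\Lambda\big)\beta(s),
\end{equation}
where $N_K$ may depend on $K$ as well. For $s>s_0$ this follows from \eqref{crude}. Let $H\le s\le s_0$.

If $d=3$, we use Proposition \ref{prop} with $J=0$ and $T_0=s^{1/2}$. Since $s^{1/2}\le N\kappa(s)$ and $\kappa(H)\le\kappa(s)$, we get from \eqref{om} that
\begin{equation}\label{d3}
k_0\le N(1+\Lambda/K)\kappa(s),\qquad I=2X_0\le NK\ep\kappa(s).
\end{equation}
Now \eqref{p1} gives the claim.

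If $d=2$, we take $T_j=2^jKs$, with $J$ determined by $3/8<T_J\le3/4$. Then $X_j=H/T_j=2^{-j}\ep/s$ and $J+1\le N\log(e/s)$. By \eqref{om}, and by $2\le NT_J$ when $j=J$,
\begin{equation}\label{kj}
k_j\le k_{j+1}\le NT_j+N\Lambda\ep\log(e/H)\log(2^{j+3}s/\ep).
\end{equation}
Summing over $j$, we obtain
\begin{equation}\label{d2}
\frac\ep sk_0+I\le NK\ep\log(e/s)+N\Lambda\ep\log(e/H)\,\frac\ep s\log\frac{8s}\ep.
\end{equation}
We have $\log(e/H)\le\log(e/s)\log(8s/\ep)$. Moreover, $(\ep/s)\log^2(8s/\ep)\le NK^{-1/2}$, because $s/\ep\ge K$. Hence \eqref{p1} gives the claim in this case too.

\emph{Step 3. Absorption.} By Lemma \ref{iter}, \eqref{sum} and \eqref{b},
$$
\Phi(u,r)\le M_0+\big(N_K+NK^{-1/2}\Lambda\big)\beta(r),\qquad H\le r\le1/4.
$$
For $r>1/4$ the same is true, since $\Phi(u,r)\le4\le M_0$. The minimality of $\Lambda$ implies $\Lambda\le N_K+NK^{-1/2}\Lambda$. We choose $K=K(d,\delta,N_0)$ so that $NK^{-1/2}\le1/2$. Then $\Lambda\le2N_K$ for every $\ep_0$, and \eqref{m1} is proved.

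\emph{Step 4. The energy.} From now on $K$ and $\Lambda$ are bounded by constants. Let $H\le s\le s_0$, and use \eqref{p2} with the radii chosen in Step 2.

If $d=3$, then by \eqref{d3} we have $k_0\le N\kappa(s)$ and $I+Y^2\le N\ep\kappa(s)$. Together with \eqref{m1} and $\ep\le s$, this bounds the right-hand side of \eqref{p2} by $N(s^3+\ep\kappa(s))$.

If $d=2$, put $\ell=\log(e/\ep)$. By \eqref{m1}, \eqref{kj} and \eqref{d2},
\begin{gather*}
s\,\Phi(u,4s)\le N(s+\ep\ell),\qquad k_0\le N(s+\ep\ell^2),\qquad I\le N\ep\ell,\\
Y\le N\sum_{j=0}^J(T_j+\ep\ell^2)(\ep/T_j)^{1/2}\le N(\ep^{1/2}+\ep\ell^2).
\end{gather*}
Since $\ep\ell^4\le N$, the right-hand side of \eqref{p2} is at most $N(s^2+\ep)$. This gives \eqref{m2} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this proof $N$ also depends on $L$. Set
$$
\Psi(s)=s^{-d/2}\|Du\|_{L_2(\Omega_s)},
$$
and let $L\ep\le s\le1/8$. We cover $W\cap B_{4s}$ by balls $B_{2\ep}(y)$, where $y$ runs over a lattice in $\Pi$ with spacing $\ep/\sqrt d$. The balls $B_{L\ep}(y)$ that are needed lie in $B_{8s}$ and have bounded overlap. By Assumption \ref{P}, for every constant $m$,
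$$
\int_{W\cap B_{4s}}|u-m|^2\,dx\le N\int_{B_{8s}^+}|u-m|^2\,dx+N\ep^2\int_{\Omega_{8s}}|Du|^2\,dx.
$$
Caccioppoli's inequality therefore gives
$$
\Psi(2s)\le N\Phi(u,8s)+N(\ep/s)\Psi(8s).
$$
On the other hand, \eqref{a1} reads $e(u,t)\le N(\ep/t)^{1/2}\Psi(2t)$ for $4\ep\le t\le1/4$. Also, $\Phi(u,t)\le N\Psi(1)$ for $t\ge1/4$. Using Lemma \ref{tele} with $R=1/4$, we arrive at
$$
\Psi(2s)\le N\Psi(1)+N\sum_{j\ge2,\ 2^js\le1}\Big(\frac\ep{2^js}\Big)^{1/2}\Psi(2^js).
$$
This inequality is trivial for $1/8<s\le1/2$. By \eqref{gron}, we get $\Psi(r)\le N\Psi(1)$ for $2L\ep\le r\le1$. The remaining radii follow by enlarging the ball.
\end{proof}

\section{Optimality}\label{S6}

In this section we prove Theorem \ref{T2}. The constants $N$ and $c$ depend only on $d$. Replacing $(\ep,r)$ by $(\ep/64,r/4)$, we may assume that
$$
16\ep\le r\le1/8.
$$
The function $u=x_1$ in $\Omega=\bR^d_+$ has $\Phi(u,r)=c$ and $\int_{\Omega_r}|Du|^2\,dx=cr^d$. It remains to produce the terms $\beta(r)$ and $\ep\kappa(r)$, and the third inequality of the theorem.

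Fix a smooth radial function $\chi$ with $\chi=1$ in $B_{r/2}$, $\chi=0$ outside $B_{3r/4}$, and $|D^2\chi|\le Nr^{-2}$. Since $D_d\chi=0$ on $\Pi$, every $u\in W^1_2(B_r^+)$ satisfies
\begin{equation}\label{fl}
\left|\int_{B_r^+}Du\cdot D\chi\,dx\right|=\left|\int_{B_r^+}\big(u-(u)_{B_r^+}\big)\Delta\chi\,dx\right|\le Nr^{d-1}\Phi(u,r).
\end{equation}

\subsection{A buried sheet}

Let $\tau=\kappa(r)r^{3-d}\le1$. Define $h(\rho)=\tau\ep/2$ for $\rho\le r$ and $h(\rho)=\ep/2$ for $\rho\ge2r$, and interpolate linearly. Note that $|h'|\le1$. Put
$$
S=\{-\ep<x_d<-\ep+h(|x'|)\},\qquad\Omega=\bR^d_+\cup S\cup\{|x'|<r/4,\ -\ep<x_d\le0\}.
$$
Thus the sheet $S$ is joined to the half space only through a neck at the origin. Let $u$ minimize the Dirichlet integral in $\Omega_1$ with $u=0$ on $\partial B_1\cap\bR^d_+$ and $u=1$ on $\partial B_1\cap S$. Then $u$ is a solution and $0\le u\le1$. Its energy $E=\int_{\Omega_1}|Du|^2\,dx$ satisfies
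\begin{equation}\label{E}
E=\int_{\Omega_1}Du\cdot D\zeta\,dx
\end{equation}
for every $\zeta\in W^1_2(\Omega_1)$ with the same boundary values as $u$.

We first show that
\begin{equation}\label{low}
E\ge c\,\ep\kappa(r).
\end{equation}
Extend $u$ by $1$ to the rest of $S$ and by $0$ to the rest of $\bR^d_+$. Let $m(\rho)$ be the mean of $u(\rho\theta,-\ep+th(\rho))$ over $|\theta|=1$ and $0<t<1$. Then $m(1)=1$, and
$$
\int_{r/8}^1h\rho^{d-2}|m'|^2\,d\rho\le NE,\qquad\int_{r/8}^1\frac{d\rho}{h\rho^{d-2}}\le\frac N{\ep\kappa(r)}.
$$
Hence the mean $m_1$ of $u$ over $S\cap\{r/8<|x'|<r/4\}$ satisfies $|1-m_1|^2\le NE/(\ep\kappa(r))$. Let $m_2$ be the mean of $u$ over $\{r/8<|x'|<r/4,\ 0<x_d<r\}$. Integration along vertical segments in the neck gives $|m_1-m_2|^2\le Nr^{2-d}E$. If $d\ge3$, the Sobolev inequality gives $m_2^2\le Nr^{2-d}E$. If $d=2$, comparing means over dyadic half discs gives $m_2^2\le N\log(e/r)E$. All these bounds are at most $NE/(\ep\kappa(r))$, and \eqref{low} follows.

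Next, let $\zeta$ vanish outside $S$. In $S$, let it increase linearly in $|x'|$ from $0$ at $r/2$ to $1$ at $3r/4$, and be constant elsewhere. Then $D\zeta$ is supported in $B_r$, and $\int|D\zeta|^2\,dx\le N\tau\ep r^{d-3}=N\ep\kappa(r)$. By \eqref{E},
$$
E^2\le N\ep\kappa(r)\int_{\Omega_r}|Du|^2\,dx.
$$
In view of \eqref{low}, we obtain
$$
\int_{\Omega_r}|Du|^2\,dx\ge cE\ge c\,\ep\kappa(r).
$$
This proves the second and third inequalities of Theorem \ref{T2}.

Finally, we take $\zeta=\chi$ in $\bR^d_+$ and $\zeta=1$ in the rest of $\Omega$. Then \eqref{fl}, \eqref{E} and \eqref{low} give $\Phi(u,r)\ge c\,\ep\kappa(r)r^{1-d}$. This proves the first inequality when $d\ge3$.

\subsection{Nested channels in the plane}

Let $d=2$. We may assume that $\ep$ is small and $r\le\ep^{1/2}$, since otherwise $\beta(r)\le N$. We will fit about $\log(1/\ep)$ channels into the wall, each of which brings a flux of order $\ep$ to the origin.

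Let $R_j=16^{-j}$ for $1\le j\le J$, where $J$ is the largest integer with $R_J\ge\ep^{1/4}$. Put
\begin{gather*}
a_j(t)=\min\big\{((t+\ep)/R_j)^{1/2},\,1/2\big\},\qquad\ell_j=R_j/4-\ep,\\
C_j=\{0\le x_1<R_j/2,\ \ \ep a_j(x_1)<x_2+\ep<2\ep a_j(x_1)\},
\end{gather*}
and $C_0=(-\ep,0)\times(-\ep,0]$. The sets $C_j$ are disjoint, because $2a_i(t)<a_j(t)$ for $1\le i<j$ and $0\le t<R_j/2$. We define the open set
$$
\Omega=\bR^2_+\cup C_0\cup\bigcup_{j=1}^J\Big(C_j\cup\big((\ell_j,R_j/2)\times\{0\}\big)\Big).
$$
The channel $C_j$ starts from $C_0$, has insulating sides for $0<x_1<\ell_j$, and opens into the half plane for $x_1>\ell_j$.

Let $u$ minimize the Dirichlet integral in $\Omega_1$ with $u=x_1$ on $\partial B_1\cap\bR^2_+$. It is a solution with $|u|\le1$. The function $z=u-x_1$ satisfies $\int_{\Omega_1}Du\cdot Dz\,dx=0$ and $\int_{B_1^+}D_1z\,dx=0$. Since $|W|\le\ep$, it follows that
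\begin{equation}\label{z}
\|Dz\|_{L_2(\Omega_1)}^2=-\int_WD_1z\,dx\le\ep^{1/2}\|Dz\|_{L_2(\Omega_1)}.
\end{equation}
Thus $\|Dz\|_{L_2(\Omega_1)}+\|Du\|_{L_2(W)}\le N\ep^{1/2}$.

Testing with functions of $x_1$ supported in the insulated part of $C_j$, we see that the flux $I_j=\int D_1u\,dx_2$ through the section $C_j\cap\{x_1=t\}$ is the same for a.e. $t\in(0,\ell_j)$. The mean of $u$ over this section is
$$
m_j(t)=\int_1^2u\big(t,-\ep+\ep a_j(t)\theta\big)\,d\theta,
$$
and
$$
\left|m_j'(t)-\frac{I_j}{\ep a_j(t)}\right|\le\frac N{t+\ep}\int_{C_j\cap\{x_1=t\}}|D_2u|\,dx_2.
$$
We have $\int_0^{\ell_j}\ep a_j(t)(t+\ep)^{-2}\,dt\le2(\ep/R_j)^{1/2}\le2$. Hence, by H\"older's inequality,
\begin{equation}\label{ohm}
\left|m_j(\ell_j)-m_j(0)-I_j\int_0^{\ell_j}\frac{dt}{\ep a_j(t)}\right|\le N\ep^{1/2}.
\end{equation}

Each of the two end sections has length at least $\ep^{3/2}$ and is a side of a square in $\Omega_1$. The square lies in $C_0$ for $t=0$, and in $C_j$ for $t=\ell_j$. It can be joined to a fixed square in $B_1^+$ by a chain of at most $N\log(1/\ep)$ squares in $\Omega_1$, in which consecutive squares have comparable sizes and overlap in a fixed fraction of their area. By the trace and Poincar\'e inequalities and \eqref{z}, the mean of $z$ over each end section is at most $N\ep^{1/2}\log(1/\ep)$ in absolute value. Therefore
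$$
m_j(\ell_j)-m_j(0)\ge\ell_j-N\ep^{1/2}\log(1/\ep).
$$
The integral in \eqref{ohm} is at most $R_j/\ep$, and $R_j\ge\ep^{1/4}$. For small $\ep$ we conclude that $I_j\ge\ep/8$.

Now let $\zeta=\chi$ in $\bR^2_+$, $\zeta=1$ in $C_0$, and $\zeta=(1-x_1/\ell_j)_+$ in $C_j$. Since $16\ep\le r<\ell_j$, this is a test function, and so
$$
\int_{B_r^+}Du\cdot D\chi\,dx=\sum_{j=1}^JI_j\ge\frac{J\ep}8\ge c\,\ep\log(e/r).
$$
By \eqref{fl}, we have $\Phi(u,r)\ge c\beta(r)$. Theorem \ref{T2} is proved. \qed

\end{document}
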